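# Spectrum of conformal field theory with an arbitrary smooth deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectrum of a unitary two-dimensional conformal field theory whose energy density is weighted by a smooth profile with at least one zero. In every highest-weight module the chiral Hamiltonian has Lebesgue spectrum of infinite multiplicity and no singular continuous spectrum. The spectrum is the whole line if the profile changes sign, and an explicit half-line otherwise. A normalizable eigenstate exists only in the vacuum module, and exactly for two explicit classes of profiles. It is then unique. The theorem of Tamura and Katsura on the sine-square deformation is the case of the profile $1-\cos x$. The same method determines the singular spectrum of Floquet operators in the heating phase.

## 1. Introduction

The sine-square deformation (SSD) multiplies the energy density of a quantum chain by a profile that vanishes quadratically at one point of the ring. Gendiar, Krcmar and Nishino proposed it as a way of reducing boundary effects [1]. Numerical studies compared different powers of the sine and found that, for the square, the critical ground state nearly coincides with that of the periodic chain [2]. Katsura explained this coincidence within conformal field theory (CFT) [3].

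For a real function $f$ on $S^1=\mathbb R/2\pi\mathbb Z$, the chiral half of the deformed Hamiltonian is

$$
T(f)=\sum_n \hat f_nL_n,\qquad \hat f_n=\frac1{2\pi}\int_0^{2\pi} f(x)e^{-inx}dx . \tag{1}
$$

The SSD is $f_{\rm SSD}=1-\cos x$, for which $T(f_{\rm SSD})=L_0-(L_1+L_{-1})/2$. Ishibashi and Tada found that this operator has continuous spectrum [4], and Okunishi obtained that spectrum as a limit of discrete ones [5]. Tamura and Katsura decomposed the state space under $SL(2,\mathbb R)$ and proved that the vacuum is the only eigenstate of finite norm [6].

More general profiles are now common in work on quenches and periodic drives [7–10]. Their spectra are well understood in two situations. If $f$ has no zero, a diffeomorphism turns $T(f)$ into a multiple of $L_0$ plus a constant [9, 11]. If $f$ is a combination of $1$, $\cos kx$ and $\sin kx$, the problem again reduces to $SL(2,\mathbb R)$ [7, 8].

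For general $f\ge0$, Fewster and Hollands found the sharp lower bound on $T(f)$ [11]. They also expressed the vacuum distribution of $T(f)$ through a conformal welding problem, and closed forms are known for special families [12]. To our knowledge, the spectral type has not been determined for a general profile with zeros. The usual proof of absolute continuity in field theory uses a boost or dilation that rescales the Hamiltonian [13], and for general $f$ no such symmetry is available.

Two questions therefore remain. Which profiles admit a normalizable eigenstate? What is the rest of the spectrum? We answer both for every smooth profile, with no assumption on the number or the order of its zeros.

Call $f$ *exceptional* if it is of one of the following types.

- **(P)** $f$ has exactly one zero $q$, and $f''(q)\ne0$.
- **(H)** $f$ has exactly two zeros $p,q$, with $f'(q)=-f'(p)\neq0$ and $\mathrm{PV}\!\int dx/f=0$.

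The slopes and the principal value are among Hitchin's invariants of vector fields on the circle [14]. For $f$ of one sign, or of type (H) with a principal value understood, put

$$
E_f=\frac{c}{48\pi}\int_{\{f\ne0\}}\Big(f-\frac{f'^2}{f}\Big)dx . \tag{2}
$$

**Theorem 1.** *Let $f\not\equiv0$ be smooth and real, with at least one zero. Let $\Sigma_f$ be $\mathbb R$ if $f$ takes both signs, $[E_f,\infty)$ if $f\ge0$, and $(-\infty,E_f]$ if $f\le0$. In every irreducible unitary highest-weight module with central charge $c>0$ and weight $h$, the following hold.*

*(a) $T(f)$ has no singular continuous spectrum. Its absolutely continuous part is unitarily equivalent to multiplication by $\lambda$ on $L^2(\Sigma_f,d\lambda)\otimes\ell^2$.*

*(b) $T(f)$ has an eigenvector if and only if $h=0$ and $f$ is exceptional. The eigenvector is unique up to a scalar, and its eigenvalue is $E_f$.*

The proof uses locality in place of $SL(2,\mathbb R)$ symmetry. On a suitable arc the flow of $f$ is a translation or dilation of a line, and we construct bounded annihilation operators for the vacuum of that line. Their adjoints produce only absolutely continuous vectors, so every singular vector must look like this vacuum. We then show that such a state can have finite norm only if $f$ is exceptional. For degenerate zeros, the key estimate is Buchholz's bound on energy-decreasing operators [15], which Dybalski has used in the spectral theory of translation automorphisms [16].

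Section 2 collects the tools. Section 3 excludes singular spectrum for non-exceptional profiles, and Sec. 4 completes the proof. Section 5 treats examples and periodic drives, and Sec. 6 concludes. Two technical derivations are placed in the appendices.

## 2. Local algebras and their vacuum states

### 2.1 The stress tensor

Let $\mathcal H$ be the Hilbert completion of the module with parameters $(c,h)$. A subscript $0$ refers to the vacuum module $\mathcal H_0$ with the same $c$. Its vacuum vector is $\Omega$, and $\omega=\langle\Omega,\cdot\,\Omega\rangle$. Diffeomorphisms are smooth and preserve orientation.

The space $\mathcal H$ carries a strongly continuous projective unitary representation $U$ of $\mathrm{Diff}(S^1)$, in which $e^{itT(f)}$ represents the flow of $f\partial_x$ [17, 11]. With $\gamma_*g=(\gamma'g)\circ\gamma^{-1}$ and the Schwarzian derivative $\{\gamma,x\}$,

$$
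U(\gamma)T(g)U(\gamma)^*=T(\gamma_*g)-\frac c{24\pi}\int g\Big[\{\gamma,x\}+\frac{\gamma'^2-1}{2}\Big]dx . \tag{3}
$$

Put $\|g\|_*=\sum_n(1+|n|^{3/2})|\hat g_n|$. Carpi and Weiner [18] showed that for real $g$ with $\|g\|_*<\infty$, the operator $T(g)$ is essentially self-adjoint on the finite-energy vectors and

$$
\|T(g)\psi\|\le C\|g\|_*\|(1+L_0)\psi\| . \tag{4}
$$

Convergence of $g$ in $\|\cdot\|_*$ therefore implies strong convergence of $e^{itT(g)}$.

Suppose that $g$ is supported in an arc of length $O(\epsilon)$ and that $|g^{(k)}|=O(\epsilon^{a-k})$ for $k\le3$. Then $\hat g_n=O(\epsilon^{a+1}(1+\epsilon|n|)^{-3})$, so

$$
\|g\|_*=O(\epsilon^{a-3/2}). \tag{5}
$$

Under $L_0$ and $L_{\pm1}$, the space $\mathcal H$ splits into irreducible lowest-weight representations. There are infinitely many, because the dimensions of the levels are unbounded [19]. The trivial representation occurs once if $h=0$, and not otherwise. In each nontrivial one, the translation generator is multiplication by $k$ on $L^2(\mathbb R_+,dk/k)$, and dilations rescale $k$ [20]. Hence Theorem 1 holds for the translation generator $T(f_{\rm SSD})$ and the dilation generator $T(\sin x)$, with $E_f=0$.

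### 2.2 Bottom of the spectrum

The next statement is the Fewster–Hollands bound [11] in the form we need.

**Lemma 1.** *If $f\ge0$ is smooth and has a zero, then $\inf\operatorname{spec}T(f)=E_f\ge-\frac{c}{12}\|f''\|_\infty$.*

*Proof.* For $g>0$, put $\ell_g=\int dx/g$ and choose $\gamma'=2\pi/(\ell_g g)$. Equation (3) gives

$$
U(\gamma)T(g)U(\gamma)^*=\frac{2\pi}{\ell_g}\Big(L_0-\frac c{24}\Big)+E_g .
$$

Take $g=f+\epsilon$ and let $\epsilon\downarrow0$. Then $\ell_g\to\infty$, and $E_g\to E_f$ by monotone convergence. On a common core, $T(g)=T(f)+\epsilon L_0$ decreases to $T(f)$, so the infima of the spectra converge. The last inequality follows from $f'^2\le2\|f''\|_\infty f$, which holds for every nonnegative $f$. ∎

### 2.3 Charts

An *arc* is an open connected proper subset of $S^1$, possibly dense. For a non-dense arc $J$, let $\mathcal A(J)$ be the von Neumann algebra generated by the $e^{iT(g)}$ with $\operatorname{supp}g\subset J$. In the vacuum module we identify $S^1\setminus\{\pi\}$ with $\mathbb R$ through $\tan(x/2)$, and write $T_0(G)$ for the generator of $G(y)\partial_y$. We use five known facts.

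1. *Locality and the Reeh–Schlieder property* [21]. Algebras of disjoint arcs commute, and $\Omega$ is cyclic and separating for each $\mathcal A_0(J)$.
2. *Triviality at a point.* The algebras of the arcs containing a given point intersect in $\mathbb C1$. This follows from Haag duality, additivity and factoriality [21].
3. *The Bisognano–Wichmann property* [21]. The modular group $\Delta^{is}$ of $(\mathcal A_0(\mathbb R_+),\Omega)$ implements $y\mapsto e^{-2\pi s}y$. The modular conjugation satisfies $\mathsf J\mathcal A_0(J)\mathsf J=\mathcal A_0(-J)$.
4. *The split property* [22]. If two arcs have disjoint closures, their algebras generate a von Neumann tensor product.
5. *Local equivalence* [23]. For each non-dense arc $J$ there is a unitary $W_J:\mathcal H_0\to\mathcal H$ with $W_JT_0(g)W_J^*=T(g)$ whenever $\operatorname{supp}g\subset J$.

A *chart* is a smooth map $y:I\to\mathbb R$ on an arc, with $y'>0$. For $J\Subset I$, choose a diffeomorphism $\gamma$ with $\tan(\gamma/2)=y$ on $J$, and put $W=W_JU_0(\gamma)^*$. By (3),

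$$
WT_0(y_*g)W^*=T(g)+\frac c{24\pi}\int g\Big[\{y,x\}-\frac12\Big]dx,\qquad \operatorname{supp}g\subset J. \tag{6}
$$

The right side does not depend on the choices made. Thus $\pi_y=\operatorname{Ad}W$ is a well-defined normal isomorphism $\mathcal A_0(y(J))\to\mathcal A(J)$, compatible with inclusions of arcs. We call $\omega_y=\omega\circ\pi_y^{-1}$ the *vacuum of the chart*.

The chain rule for the Schwarzian gives

$$
\operatorname{Ad}U(\gamma)\circ\pi_{y\circ\gamma}=\pi_y,\qquad \pi_{\eta\circ y}=\pi_y\circ\operatorname{Ad}U_0(\eta)^* . \tag{7}
$$

Here $\eta$ is a change of coordinate on the line, extended in any way from the relevant compact interval to the circle.

Let $\mathfrak A$ be the norm closure of the union of the $\mathcal A_0(J)$ over bounded intervals $J$. If $y$ maps $I$ onto $\mathbb R$, then $\pi_y$ is a representation of $\mathfrak A$ on $\mathcal H$.

### 2.4 States at short distances

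Part (a) of the next lemma goes back to Roberts [24].

**Lemma 2.** *Let $A_n\in\mathcal A(K_n)$ be a bounded sequence, where the arcs $K_n$ shrink to a point $q$.*

*(a) If $\varphi(A_n)\to a$ for one normal state $\varphi$ on the algebra of an arc around $q$, then $A_n\to a1$ weakly.*

*(b) If $A_n\to0$ weakly and $B_n\in\mathcal A(K')$ is bounded, with $q\notin\overline{K'}$, then $A_nB_n\to0$ weakly.*

*Proof.* By local equivalence we may work in $\mathcal H_0$. Every weak cluster point of $A_n$ is a scalar, and $\varphi$ identifies that scalar as $a$. This proves (a).

For (b), take a small arc $K$ around $q$. By the split property, each normal functional on $\mathcal A(K)\vee\mathcal A(K')$ is a norm limit of finite sums of normal product functionals. Each product functional tends to zero on $A_nB_n$. ∎

## 3. Absence of singular spectrum

Put $H=T(f)$. Let $\mathcal H_s$ be the orthogonal complement of its absolutely continuous subspace, so that $\mathcal H_s$ contains all eigenvectors. In this section we show that $\mathcal H_s\ne0$ forces $f$ to be exceptional.

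### 3.1 A chart adapted to the profile

After replacing $f$ by $-f$ if necessary, we are in one of two cases.

**Case S: $f$ has a simple zero $p$, with $f'(p)=-\kappa<0$.** Since $f$ changes sign at $p$, it has another zero. Let $I$ be the maximal arc around $p$ that contains no other zero, and set

$$
y(x)=(x-p)\exp\int_p^x\Big(-\frac{\kappa}{f(x')}-\frac1{x'-p}\Big)dx' .
$$

The integrand is smooth on $I$, and $y_*f=-\kappa y\,\partial_y$.

**Case D: $f$ has no simple zero, and is positive somewhere.** Let $I$ be any component of $\{f>0\}$, and set $y=\int dx/f$. Then $y_*f=\partial_y$.

In both cases $y$ maps $I$ onto $\mathbb R$, because $\int dx/|f|$ diverges at the endpoints. Let $M=T_0(y_*f)$, a Möbius generator on $\mathcal H_0$. It annihilates $\Omega$. On $\Omega^\perp$ its spectral measure is equivalent to Lebesgue measure on $\Sigma_0$, where $\Sigma_0=\mathbb R$ in Case S and $\Sigma_0=(0,\infty)$ in Case D.

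For $A\in\mathfrak A$, write $A(t)=e^{itM}Ae^{-itM}$. By (7),

$$
e^{itH}\pi_y(A)e^{-itH}=\pi_y(A(t)). \tag{8}
$$

We omit $\pi_y$ when an element of $\mathfrak A$ acts on a vector of $\mathcal H$.

**Lemma 3.** *For every $A\in\mathfrak A$, we have $\pi_y(A(t))\to\omega(A)1$ weakly as $t\to+\infty$.*

*Proof.* It is enough to take $A\in\mathcal A_0(J)$ with $J$ bounded. In Case S, the operator $\pi_y(A(t))$ is localized in arcs that shrink to $p$, and its expectation in $\omega_y$ is $\omega(A)$. Lemma 2(a) applies.

In Case D, the arcs shrink to an endpoint $q$ of $I$. Use $x$ itself as a chart near $q$, and let $X=y^{-1}$. By (7) and the affine invariance of $\omega$,

$$
\omega_x\big(\pi_y(A(t))\big)=\omega\big(U_0(\eta_t)AU_0(\eta_t)^*\big),\qquad \eta_t(s)=\frac{X(s+t)-X(t)}{X'(t)} .
$$

The derivatives of $\log X'$ are the functions $(f\partial_x)^kf'$, $k\ge0$, evaluated at $X$. They all tend to zero, since $f(q)=f'(q)=0$. Hence $\eta_t\to\mathrm{id}$ smoothly on compact sets, and the extensions to the circle can be chosen to converge to the identity. The expectation tends to $\omega(A)$, and Lemma 2(a) applies again. ∎

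### 3.2 Annihilation operators

For $\theta\in C_c^\infty(\mathbb R)$ and a local operator $A$, define

$$
A[\theta]=\int\check\theta(s)A(s)\,ds\in\mathfrak A,\qquad \check\theta(s)=\frac1{2\pi}\int\theta(k)e^{-isk}dk .
$$

Then $A[\theta]\Omega=\theta(M)A\Omega$ and $A[\theta]^*=A^*[\theta^\dagger]$, where $\theta^\dagger(k)=\overline{\theta(-k)}$.

In Case D, an *annihilator* is an operator

$$
b=A[\theta],\qquad \operatorname{supp}\theta\subset(-\infty,0).
$$

In Case S, take $A\in\mathcal A_0(J)$ with $J\Subset\mathbb R_+$. Put $A^\flat=\mathsf JA^*\mathsf J\in\mathcal A_0(-J)$ and $e_\pm(k)=e^{\pm\pi k/\kappa}$. Since $\Delta^{1/2}=e_+(M)$, we have $A^\flat\Omega=e_+(M)A\Omega$. In this case an annihilator is an operator

$$
b=A^\flat[\theta]-A[e_+\theta],\qquad \theta\in C_c^\infty(\mathbb R).
$$

**Lemma 4.** *Annihilators have the following properties.*

*(a) $b\Omega=0$, and the vectors $b^*\Omega$ span a dense subspace of $\Omega^\perp$.*

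*(b) $\|[b,b(s)^*]\|$ decays faster than any power of $|s|$.*

*(c) There is a total set $\mathcal T\subset\mathcal H$, independent of $b$, such that $\int_0^\infty\|b(t)\psi\|^2dt<\infty$ for all $\psi\in\mathcal T$.*

*Proof.* The relation $b\Omega=0$ follows from the definitions. The vector $b^*\Omega$ equals $\theta^\dagger(M)A^*\Omega$ in Case D, and $2\sinh(\pi M/\kappa)\theta^\dagger(M)A^*\Omega$ in Case S. Density now follows from the Reeh–Schlieder property.

For (b), note that $A(s_1)$ commutes with $A^*(s_2)$ once $|s_1-s_2|$ exceeds a constant. In Case S the same holds for $A^\flat$, and operators on opposite half-lines always commute. The weights in the integrals are Schwartz functions, so (b) follows.

For (c) in Case S, take the unitary $W$ of (6) for the arc $y^{-1}((-1,1))$. Let $\mathcal T$ consist of the vectors $WZ\Omega$, with $Z$ a unitary in the commutant of $\mathcal A_0((-1,1))$. This set is total, because $\Omega$ is separating. For $\psi\in\mathcal T$ and $B\in\mathcal A_0((-1,1))$, we have $\|B\psi\|=\|B\Omega\|$.

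Split $b(t)=b_t'+b_t''$, where $b_t'$ contains the parts of the integrals with $|s|\le t/2$. For large $t$, the operator $b_t'$ lies in $\mathcal A_0((-1,1))$, and $\|b_t''\|$ decays faster than any power. Since $b(t)\Omega=0$,

$$
\|b(t)\psi\|\le\|b_t'\Omega\|+\|b_t''\|\le2\|b_t''\| . \tag{9}
$$

Case D is treated in Appendix A. ∎

### 3.3 Singular vectors look like the vacuum

For $\psi\in\mathcal T$, define $\Gamma_{t,t'}(s)=\langle b(t)^*\psi,e^{isH}b(t')^*\psi\rangle$. Equation (8) gives

$$
\Gamma_{t,t'}(s)=\big\langle\psi,[b(t),b(t'+s)^*]e^{isH}\psi\big\rangle+\big\langle b(t'+s)\psi,\,b(t)e^{isH}\psi\big\rangle . \tag{10}
$$

By Lemma 4, both terms are square integrable over $s>0$. Moreover,

$$
\Gamma_{t,t'}(-s)=\overline{\Gamma_{t',t}(s)} . \tag{11}
$$

Thus $\Gamma_{0,0}\in L^2(\mathbb R)$, and the spectral measure of $b^*\psi$ has a density. As $\mathcal T$ is total, the range of $b^*$ lies in the absolutely continuous subspace. Therefore

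$$
b\chi=0\qquad\text{for all }\chi\in\mathcal H_s\text{ and all annihilators }b. \tag{12}
$$

**Lemma 5.** *Every unit vector $\chi\in\mathcal H_s$ satisfies*

$$
\langle\chi,AB\chi\rangle=\omega(AB),\qquad A\in\mathcal A_0(J_+),\ B\in\mathcal A_0(J_-),\ J_\pm\Subset\mathbb R_\pm . \tag{13}
$$

*Proof.* Put $F(s)=\langle\chi,A(s)\chi\rangle$ and $F[\theta]=\int\check\theta F$. Suppose that $F[\theta]=0$ for all $\theta\in C_c^\infty(\mathbb R\setminus\{0\})$. Then the Fourier transform of the bounded function $F$ is supported at the origin, so $F$ is constant. By Lemma 3 the constant is $\omega(A)$.

In Case D, the relations $\langle\chi,b\chi\rangle=\langle\chi,b^*\chi\rangle=0$ give $F[\theta]=0$ for $\theta$ supported on either half-line. Thus $\chi$ induces $\omega$ on all of $\mathfrak A$.

In Case S, the same two relations give, for $A$ localized in $\mathbb R_+$,

$$
F[e_+\theta]=\langle\chi,A^\flat[\theta]\chi\rangle=F[e_-\theta].
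$$

Since $e_+-e_-$ vanishes only at the origin, $F$ is again constant. So $\chi$ induces $\omega$ on operators localized in compact subsets of $\mathbb R_+$, and on their norm limits. For two such local operators $A$ and $D$, Eq. (12) yields

$$
\langle\chi,AD^\flat[\theta]\chi\rangle=\langle\chi,AD[e_+\theta]\chi\rangle=\omega(AD[e_+\theta])=\omega(AD^\flat[\theta]).
$$

The functions $\check\theta$ are dense in $L^1$, so $\langle\chi,AD^\flat\chi\rangle=\omega(AD^\flat)$. Every $B$ in (13) has the form $D^\flat$. ∎

### 3.4 Vacua with finite norm

The vacuum correlates the two ends of the line at every scale. A normalizable vector can reproduce these correlations only if the two ends meet on the circle in a precise way.

**Lemma 6.** *Let $y$ be a chart from $I$ onto $\mathbb R$, and suppose that some unit vector $\chi\in\mathcal H$ satisfies (13).*

*(a) $I$ is the complement of a single point $q$.*

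*Let $x$ be any chart near $q$ with $x(q)=0$, and put $d(R)=|x(y^{-1}(R))|$ for large $R>0$.*

*(b) $\limsup_{R\to\infty}d(2R)/d(R)<1$. In particular, $y$ grows at most like a power of $1/|x|$ as $x\uparrow0$.*

*(c) Suppose that $y(\epsilon_nx)/R_n\to y_0(x)$ smoothly on compact subsets of $\mathbb R\setminus\{0\}$, where $\epsilon_n\downarrow0$ and $R_n\to\infty$. Suppose also that $y_0$ maps $\mathbb R_\mp$ diffeomorphically onto $\mathbb R_\pm$. Then $y_0(x)=-C/x$ for a single constant $C>0$.*

*Proof.* By the Reeh–Schlieder property, there are $A\in\mathcal A_0((1,2))$ and $B\in\mathcal A_0((-2,-1))$ with $\omega(A)=0$ and $\omega(AB)\ne0$. Let $A_R$ and $B_R$ be the images under $\pi_y$ of their dilates by a factor $R$. By (13),

$$
\langle\chi,A_R\chi\rangle=0,\qquad\langle\chi,A_RB_R\chi\rangle=\omega(AB)\neq0 . \tag{14}
$$

(a) As $R\to\infty$, the operators $A_R$ and $B_R$ are localized in arcs that shrink to the two endpoints of $I$. If these endpoints were distinct, Lemma 2 would give $A_RB_R\to0$ weakly, contrary to (14).

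(b) Now both arcs shrink to $q$. By (14) and Lemma 2(a), $\omega_x(A_R)\to0$ and $\omega_x(A_RB_R)\to\omega(AB)$.

Suppose that $d(2R_n)/d(R_n)\to1$ along a sequence $R_n\to\infty$. Apply $\pi_x^{-1}$ and then the dilation by $1/d(R_n)$, which preserves $\omega$. The image of $A_{R_n}$ is localized in intervals that shrink to $-1$, while the image of $B_{R_n}$ lies in $\mathcal A_0(\mathbb R_+)$. Lemma 2, applied in $\mathcal H_0$, gives $\omega_x(A_{R_n}B_{R_n})\to0$. This is a contradiction. Iterating the resulting bound on $d(2R)/d(R)$ gives $d(R)=O(R^{-\delta})$ for some $\delta>0$.

(c) Take a real $G\in C_c^\infty(\mathbb R\setminus\{0\})$. Put $G_n(y)=R_nG(y/R_n)$ and $Z_n=\pi_y(e^{isT_0(G_n)})$. This unitary factorizes over the two half-lines. By (13) and dilation invariance,

$$
\langle\chi,Z_n\chi\rangle=\omega(e^{isT_0(G)}).
$$

The $Z_n$ are localized in arcs that shrink to $q$, so $\omega_x(Z_n)$ converges to the same number.

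On the other hand, put $y_n(x)=y(\epsilon_nx)/R_n$ and $g_n=(G\circ y_n)/y_n'$. Equation (6) and a dilation by $1/\epsilon_n$ give $|\omega_x(Z_n)|=|\omega(e^{isT_0(g_n)})|$. The functions $g_n$ converge in $C_c^\infty$ to $g=(G\circ y_0)/y_0'$. Hence

$$
|\omega(e^{isT_0(G)})|=|\omega(e^{isT_0(g)})|\qquad\text{for all }s.
$$

Comparing the terms of order $s^2$, we obtain $\|T_0(G)\Omega\|=\|T_0(g)\Omega\|$.

We now polarize this identity, using test functions supported on opposite half-lines. The two-point function at distinct points is $c/[8\pi^2(y-y')^4]$, so

$$
\frac{y_0'(x)\,y_0'(x')}{(y_0(x)-y_0(x'))^2}=\frac1{(x-x')^2},\qquad xx'<0 . \tag{15}
$$

Integrating over the half-line of $x'$ gives $y_0'(x)/y_0(x)=-1/x$. Thus $y_0=-C_\pm/x$ for $\pm x>0$. At $x=-x'=1$, Eq. (15) reads $4C_+C_-=(C_++C_-)^2$, so $C_+=C_-$. ∎

We apply this lemma to the chart of Sec. 3.1. Assume $\mathcal H_s\ne0$, and place $q$ at $x=0$.

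In Case D, part (a) says that $q$ is the only zero of $f$. If all derivatives of $f$ vanished there, then $y=\int dx/f$ would grow faster than any power, contrary to (b). The zero therefore has a finite even order $m$. Part (c) applies with $R_n=\epsilon_n^{1-m}$ and $y_0\propto-x^{1-m}$, and gives $m=2$. So $f$ is of type (P).

In Case S, part (a) says that $p$ and $q$ are the only zeros. If $f'(q)=0$, then $y'/y=-\kappa/f$ makes $y$ grow at least like $e^{\mathrm{const}/|x|}$, contrary to (b). Hence $f'(q)>0$. With $\nu=\kappa/f'(q)$, integration gives

$$
y=\mp C_\pm|x|^{-\nu}e^{r(x)}\quad(\pm x>0),\qquad \mathrm{PV}\!\int\frac{dx}f=\frac1\kappa\log\frac{C_+}{C_-}, \tag{16}
$$

where $r$ is smooth near $0$ and $r(0)=0$. Part (c), with $R_n=\epsilon_n^{-\nu}$, gives $\nu=1$ and $C_+=C_-$. So $f$ is of type (H).

We have proved that $T(f)$ is purely absolutely continuous for every non-exceptional $f$.

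## 4. The spectrum in explicit form

### 4.1 Exceptional profiles

Let $f$ be of type (H). Equation (16) holds with $\nu=1$ and $C_+=C_-$, so $-1/y$ is a smooth coordinate near $q$. Hence $y=\tan(\gamma/2)$ for a diffeomorphism $\gamma$ of the whole circle, and $\gamma_*f=-\kappa\sin x$. From $y'/y=-\kappa/f$ we find

$$
\{y,x\}=\frac{f'^2-\kappa^2}{2f^2}-\frac{f''}f .
$$

Inserting this in (3) and using $\mathrm{PV}\!\int dx/f=0$, we obtain

$$
U(\gamma)T(f)U(\gamma)^*=-\kappa T(\sin x)+E_f . \tag{17}
$$

A profile of type (P) need not be smoothly conjugate to the SSD. Nevertheless, Appendix B constructs a unitary $V$ such that

$$
VT(f)V^*=f''(q)\,T(f_{\rm SSD})+E_f . \tag{18}
$$

Together with Sec. 2.1, Eqs. (17) and (18) prove Theorem 1 for exceptional profiles.

### 4.2 Multiplicity for the other profiles

Let $f$ be non-exceptional, so that $H$ is purely absolutely continuous. Diagonalize it as $\mathcal H=\int^\oplus\mathcal H_\lambda\,d\lambda$. Let $N$ be the set of $\lambda\in\mathbb R$ with $\dim\mathcal H_\lambda<\infty$, including dimension zero. We must show that $N\cap\Sigma_f$ has measure zero.

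Fix an annihilator $b$ and a vector $\psi\in\mathcal T$. Let $\mu_\psi$ be the spectral measure of $H$ in $\psi$, and $\mu_b$ that of $M$ in $b^*\Omega$. Their characteristic functions are

$$
\Phi_\psi(s)=\langle\psi,e^{isH}\psi\rangle,\qquad\Phi_b(s)=\omega([b,b(s)^*]).
$$

The first tends to zero at infinity, by the Riemann–Lebesgue lemma. The second decays rapidly, by Lemma 4(b).

Put $t'=t+a$ in (10) and let $t\to\infty$. The second term tends to zero in $L^2(\mathbb R_+)$, by Lemma 4(c). The first converges pointwise by Lemma 3, and is dominated by Lemma 4(b). Using (11) for negative $s$, we get

$$
\Gamma_{t,t+a}(s)\longrightarrow\Phi_b(s+a)\,\Phi_\psi(s)\qquad\text{in }L^2(\mathbb R,ds). \tag{19}
$$

The right side tends to zero in $L^2$ as $|a|\to\infty$.

Consider the $n$ vectors $\xi_j=b(t+ja)^*\psi$, $j=1,\dots,n$. The function $\Gamma_{t+ia,t+ja}$ is the Fourier transform of $\langle\xi_i(\lambda),\xi_j(\lambda)\rangle$. Let $w$ be the density of $\mu_b*\mu_\psi$. Send first $t$ and then $a$ to infinity. By (19) and Plancherel's theorem, this Gram matrix converges in $L^2(d\lambda)$ to $w(\lambda)\delta_{ij}$, and along a suitable sequence it converges almost everywhere.

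The determinant of the Gram matrix vanishes wherever $\dim\mathcal H_\lambda<n$. Since $n$ is arbitrary, $w=0$ almost everywhere on $N$. In other words,

$$
\int\mu_b(N-\lambda)\,d\mu_\psi(\lambda)=0 .
$$

By Lemma 4(a), we can choose countably many $b$ whose vectors $b^*\Omega$ are total in $\Omega^\perp$. It follows that $N\cap(\lambda+\Sigma_0)$ is Lebesgue null for $\mu_\psi$-almost every $\lambda$. Since $\mathcal T$ is total, this holds for a dense set of $\lambda\in\operatorname{spec}H$.

There are now three possibilities.

- If $f$ has a simple zero, then $\Sigma_0=\mathbb R$, and $N$ is null.
- If $f$ changes sign but has no simple zero, apply the result to both $f$ and $-f$. Then $N$ is null above $\inf\operatorname{spec}H$ and below $\sup\operatorname{spec}H$, hence everywhere.
- If $f\ge0$, Lemma 1 shows that $N\cap(E_f,\infty)$ is null and that there is no spectrum below $E_f$. The case $f\le0$ follows by a change of sign.

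This completes the proof of Theorem 1. ∎

## 5. Application to other deformations and to periodic drives

### 5.1 Static deformations

Consider a full unitary CFT whose state space is a direct sum of products of chiral modules, with a unique vacuum. Let $f$ be as in Theorem 1. The operator $T(f)+\bar T(f)$ is absolutely continuous on any product vector with an absolutely continuous factor. It therefore has no singular continuous spectrum. It has exactly one normalizable eigenstate if $f$ is exceptional, and none otherwise.

For the sinusoidal deformations $f=\sin^{2m}(x/2)$, $m=1,2,\dots$, the chiral spectrum begins at

$$
E_f=-\frac c{24}\,\frac{(m-1)^2}{2m-1}\binom{2m}{m}4^{-m}.
$$

A normalizable ground state exists only for $m=1$.

For the $k$-th angle SSD $f=1-\cos kx$ of Ref. [6], with $k\ge2$, there is no eigenstate and $E_f=-c(k^2-1)/24$. This agrees with a direct computation in the subalgebra containing $L_{\pm k}$.

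The profile $f=(1-\cos x)(1+a\sin x)$, with $0<|a|<1$, is of type (P). The form $dx/f$ has a nonzero residue at the origin, so no smooth diffeomorphism relates $f$ to the SSD. It still has a unique normalizable ground state. More generally, for $f\ge0$ with a zero, the Fewster–Hollands bound is attained exactly when $h=0$ and $f$ is of type (P).

Finally, for non-exceptional $f$ with a zero, the probability distribution of $T(f)$ has a density in every state. This extends the explicit examples of Ref. [12].

### 5.2 Floquet operators in the heating phase

One period of a drive by deformed Hamiltonians acts as $U(\gamma)$ for some diffeomorphism $\gamma$. The heating phase is the case where $\gamma$ has a hyperbolic periodic point [10]. This means a point $p$ of minimal period $n$ with $(\gamma^n)'(p)\ne1$.

**Theorem 2.** *Let $\gamma$ have a hyperbolic periodic point. Then $U(\gamma)$ has purely absolutely continuous spectrum, unless $h=0$ and $\gamma$ is smoothly conjugate to a Möbius transformation. In that case it has one eigenvector, and is absolutely continuous on the orthogonal complement.*

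*Proof.* If $\gamma$ is conjugate to a Möbius transformation, that transformation is a dilation, and Sec. 2.1 gives the claim. It remains to show that a nonzero singular subspace forces such a conjugacy.

Choose $\sigma=\gamma^{\pm n}$ with $\sigma'(p)=e^{-\kappa}<1$. The unitaries $U(\sigma)$ and $U(\gamma)$ have the same singular subspace. Let $I$ be the maximal arc around $p$ that contains no other fixed point of $\sigma$. Sternberg's theorem [25] linearizes $\sigma$ smoothly near $p$. Iteration extends this coordinate to a chart $y$ from $I$ onto $\mathbb R$ with $y\circ\sigma=e^{-\kappa}y$.

Equation (8) now holds for integer $t$, with $U(\sigma)$ in place of $e^{iH}$. In Case S, the proofs of Lemmas 3 and 4 do not use $H$. By (9) and (10) at integer times, the spectral measure of $b^*\psi$ has square-summable Fourier coefficients. This gives (12), and hence (13), for the singular subspace of $U(\sigma)$.

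By Lemma 6(a), $\sigma$ has exactly one further fixed point $q$. If $\sigma'(q)=1$, then $d(e^\kappa R)/d(R)\to1$. It follows that $d(2R)/d(R)\to1$, contrary to Lemma 6(b). Hence $\Lambda=\sigma'(q)>1$.

Let $x$ be a Sternberg coordinate at $q$, so that $y(x/\Lambda)=e^\kappa y(x)$. On compact subsets of $\mathbb R\setminus\{0\}$, the sequence $e^{-j\kappa}y(\Lambda^{-j}x)$ is eventually constant. Its limit agrees with $y$ near $q$. Lemma 6(c) gives $y=-C/x$ there, so $y$ extends to a diffeomorphism of the circle that conjugates $\sigma$ to a dilation.

The points $p$ and $q$ have different multipliers, so $\gamma$ cannot exchange them. Thus $n=1$, and $\gamma$ itself is conjugate to a dilation. ∎

## 6. Conclusion

We have classified the chiral Hamiltonians $T(f)$ up to unitary equivalence, for all smooth profiles with zeros and all unitary highest-weight modules. The continuum is always of Lebesgue type with infinite multiplicity. A normalizable eigenstate occurs only in the vacuum module, and only for profiles of types (P) and (H). The ground state of the SSD thus survives every smooth change of the profile that keeps a single quadratic zero. It disappears when a second zero is added or the order of the zero is raised.

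The method also determines the singular spectrum of Floquet operators with a hyperbolic periodic point. Drives without such a point, and profiles of limited smoothness, are not covered here.

## Appendix A. Proof of Lemma 4(c) in Case D

We first implement the translations of $I$ by an operator that is bounded below. The operator $H$ itself need not be.

Let $\rho_\epsilon$ be a smooth cutoff supported in $I$, with $0\le\rho_\epsilon\le1$ and $|\rho_\epsilon^{(k)}|=O(\epsilon^{-k})$. Choose it to vanish within distance $\epsilon$ of the endpoints and to equal $1$ beyond distance $2\epsilon$. Put $f_\epsilon=\rho_\epsilon f\ge0$.

Since $f$ and $f'$ vanish at the endpoints, $f_\epsilon''$ is uniformly bounded. By (5) with $a=2$, we also have $\|f_\epsilon-f_{\epsilon/2}\|_*=O(\epsilon^{1/2})$. Hence $f_\epsilon\to f1_I$ in $\|\cdot\|_*$ along $\epsilon=2^{-n}$. By Lemma 1, the self-adjoint operator $H_I=T(f1_I)$ is bounded below.

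For bounded times and small $\epsilon$, the flows of $f_\epsilon$ and $f$ agree on any given compact subset of $I$. Passing to the limit shows that (8) holds with $H_I$ in place of $H$.

The rest of the argument is Buchholz's [15], and we include it for completeness. Let $\operatorname{supp}\theta\subset(-\infty,-\delta)$ with $\delta>0$, and fix $E_-<\inf\operatorname{spec}H_I$. Let $\mathcal K_n$ be the spectral subspace of $H_I$ for $(-\infty,E_-+n\delta]$. The operator $b(t)$ lowers $H_I$ by at least $\delta$, so $b(t)\mathcal K_n\subset\mathcal K_{n-1}$. Also $\mathcal K_0=0$.

For $L>0$, define

$$
Q=\int_0^Lb(t)^*b(t)\,dt,\qquad C_b=\int_{\mathbb R}\|[b,b(s)^*]\|\,ds .
$$

Let $q_n$ be the supremum of $\langle\psi,Q\psi\rangle$ over $\psi\in\mathcal K_n$ with $\|\psi\|\le1$. For such $\psi$, with both integrals over $[0,L]^2$,

$$
\|Q\psi\|^2=\iint\big\langle b(t)\psi,[b(t),b(s)^*]b(s)\psi\big\rangle+\iint\big\langle b(s)b(t)\psi,\,b(t)b(s)\psi\big\rangle .
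$$

By the Schur test, the first term is at most $C_b\langle\psi,Q\psi\rangle$ in modulus. By the Cauchy–Schwarz inequality, the second is at most

$$
\int_0^L\langle b(t)\psi,Qb(t)\psi\rangle\,dt\le q_{n-1}\langle\psi,Q\psi\rangle .
$$

Since $\langle\psi,Q\psi\rangle^2\le\|Q\psi\|^2$, we obtain $q_n\le q_{n-1}+C_b$. Thus $q_n\le nC_b$, uniformly in $L$. This proves (c) with $\mathcal T=\bigcup_n\mathcal K_n$, which is dense and does not depend on $\delta$. ∎

## Appendix B. Derivation of Eq. (18)

After a rotation and division by $f''(q)$, we may assume that $q=0$ and $f''(0)=1$. Put $u(x)=\int_\pi^xdx'/f(x')$, and define a homeomorphism $\eta$ of the circle by $-\cot(\eta/2)=u$. It is a diffeomorphism away from $0$, and there $\eta_*f=f_{\rm SSD}$.

Near $0$ we have $u=-2/x+r\log|x|+s_\pm(x)$, where $r$ is a constant and $s_\pm$ are smooth up to $0$ on each side. Consequently

$$
\eta(x)=x+e(x),\qquad|e^{(k)}(x)|\le C_k|x|^{7/4-k}\quad(k\ge0).
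$$

The function $e$ generally contains a term $x^2\log|x|$. The extension theorems of Ref. [26] do not cover this regularity for all $(c,h)$, so we implement $\eta$ directly.

Let $\rho$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. Put $\epsilon=2^{-n}$ and

$$
\eta_n(x)=x+\big(1-\rho(x/\epsilon)\big)e(x)
$$

near $0$, with $\eta_n=\eta$ for $|x|\ge2\epsilon$. For large $n$ these are smooth diffeomorphisms. After rescaling $x$ by $\epsilon$, both $\eta_n$ and $\eta_{n+1}$ are within $O(\epsilon^{3/4})$ of the identity in every $C^k([-4,4])$.

Let $\zeta$ be either $\eta_n^{-1}\circ\eta_{n+1}$ or $\eta_n\circ\eta_{n+1}^{-1}$. It equals the identity outside an arc of length $O(\epsilon)$, and $\partial^k(\zeta-\mathrm{id})=O(\epsilon^{7/4-k})$. The path $\mathrm{id}+s(\zeta-\mathrm{id})$, $0\le s\le1$, is generated by vector fields $X_s$ that obey the same bounds. By (5), $\|X_s\|_*=O(\epsilon^{1/4})$.

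The map $\zeta$ is the smooth limit, as $m\to\infty$, of the ordered products of the time-$1/m$ flows of $X_{j/m}$, $0\le j<m$. Let $Z_m$ be the corresponding product of the unitaries $e^{iT(X_{j/m})/m}$. Telescoping gives

$$
\|(Z_m-1)\psi\|\le\sup_s\|T(X_s)\psi\| .
$$

By projective continuity, a subsequence of $Z_m$ converges strongly to a representative of $U(\zeta)$. For this representative, (4) gives

$$
\|(U(\zeta)-1)\psi\|\le C\,2^{-n/4}\|(1+L_0)\psi\| .
$$

These bounds are summable. We can therefore choose phases so that $U_n=U(\eta_n)$ and $U_n'=U(\eta_n^{-1})$ converge strongly, to isometries $V$ and $V'$. Each product $U_nU_n'$ is a scalar of modulus one, and hence so is $VV'$. Thus $V$ is unitary.

Put $f_n=(f_{\rm SSD}\circ\eta_n)/\eta_n'$. By (3),

$$
U_n^*T(f_{\rm SSD})U_n=T(f_n)+a_n
$$

for some real constants $a_n$. The difference $f_n-f$ is supported in $|x|\le2\epsilon$, and its derivatives of order $k\le3$ are $O(\epsilon^{2-k})$. By (5), $\|f_n-f\|_*\to0$.

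It follows that

$$
e^{ita_n}=U_n^*e^{itT(f_{\rm SSD})}U_n\,e^{-itT(f_n)}
$$

converges for every $t$. The limit is a continuous character $e^{ita}$, and so $V^*T(f_{\rm SSD})V=T(f)+a$. Comparing the bottoms of the spectra by Lemma 1 gives $a=-E_f$. This is Eq. (18). ∎
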